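\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}
\usepackage[margin=1.2in]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\homf}[2]{\Hom_{\mathtt{fin}}(#1,#2)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\LAnn}{LAnn}
\DeclareMathOperator{\RAnn}{RAnn}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\KZ}{KZ}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\opp}{opp}
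\DeclareMathOperator{\coker}{coker}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{Kostant's problem for rational Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kostant's problem asks whether every adjointly finite endomorphism of a module comes from the algebra that acts on it. We solve this problem for all irreducible modules in category $\cO$ of the rational Cherednik algebra of the symmetric group, at every parameter. We also determine the bimodule of adjointly finite maps between any two irreducibles at the singular parameters, and we decide which primitive quotients are maximal orders. For an arbitrary complex reflection group, we solve the problem for all torsion-free modules, including the standard modules, in terms of their monodromy.
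\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $\mathfrak{g}$ be a semisimple Lie algebra and $M$ a $\mathfrak{g}$-module. The enveloping algebra $U(\mathfrak{g})$ maps to the algebra of those linear endomorphisms of $M$ on which the adjoint action is locally finite, and \emph{Kostant's problem} asks when this map is onto, \cite{Jo}. It is onto for Verma modules, but not for all irreducible highest weight modules, see \cite{Jo, GJ}. For the latter, no classification is known even when $\mathfrak{g} = \mathfrak{sl}_n$; we refer to \cite{CM} for recent work. The goal of this paper is to solve the corresponding problem for the rational Cherednik algebras of type $A$.

Let us state the problem. Let $H = H_c(W)$ be the rational Cherednik algebra of a complex reflection group $W$ acting on $\fh$, \cite{EG}. For modules $M, N$ in its category $\cO$, a linear map $f \colon M \to N$ is called \emph{locally finite} if, for each $a \in \CC[\fh]^W \cup \CC[\fh^*]^W$, it is killed by some power of $\ad(a)\colon f \mapsto af - fa$. These maps form an $H$-bimodule $\homf{M}{N}$, and the action of $H$ on $M$ is an algebra homomorphism
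\[
H \longrightarrow \homf{M}{M}.
\]
We say that $M$ is \emph{Kostant positive} if this homomorphism is surjective, and \emph{Kostant negative} otherwise.

The bimodules $\homf{M}{N}$ go back to Berest, Etingof and Ginzburg, \cite{BEG}, who used them to classify Harish-Chandra bimodules at integral parameters. Losev proved that they are finitely generated, \cite{L1}. The closest work to ours is that of Simental, \cite{Si1, Si2}. For $W = S_n$ and $c > 0$, he classified the irreducible Harish-Chandra bimodules and proved an analogue of the Bernstein--Gelfand embedding, from which it follows that the quotients of the polynomial representation are Kostant positive. Only one of these quotients is irreducible, and we are not aware of a treatment of the remaining irreducibles.

Our first result gives the complete answer for $S_n$. Let $m$ be the denominator of $c$, with $m = \infty$ if $c \notin \QQ$. A partition $\mu$ is \emph{$m$-restricted} if $\mu_j - \mu_{j+1} < m$ for all $j$. Every partition $\lambda$ of $n$ can be written in a unique way as a componentwise sum $\lambda = \mu + m\nu$, where $\mu$ is $m$-restricted and $\nu$ is a partition. Note that $0 \leq |\nu| \leq \lfloor n/m \rfloor$.

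\begin{theorem}\label{thm:main}
Let $W = S_n$ and $c \in \CC \setminus \RR_{<0}$. The irreducible module $L_c(\mu + m\nu)$ is Kostant positive if and only if one of the following holds.
\begin{enumerate}
\item The partition $\nu$ is empty.
\item We have $|\nu| = \lfloor n/m \rfloor$, and $\nu$ is a single row or a single column.
\end{enumerate}
\end{theorem}

Negative parameters are covered by the isomorphism $H_c \cong H_{-c}$, which transposes the labels. The two cases of the theorem consist of modules with full support and with minimal support, respectively. Thus every irreducible of intermediate support is Kostant negative. The first such module is $L_{1/2}(3,1)$. Note also that two irreducibles with the same annihilator may give different answers.

Behind Theorem \ref{thm:main} lies a description of all locally finite maps between irreducibles. When $1 < m \leq n$, the primitive ideals of $H$ form a chain $0 = P_0 \subsetneq \dots \subsetneq P_{\lfloor n/m\rfloor}$, and the irreducible Harish-Chandra bimodules $B_\nu$ are labeled by the partitions $\nu$ with $|\nu| \leq \lfloor n/m \rfloor$, see Section \ref{subsect:known}. We write $\Hom_{H^{\opp}}$ for homomorphisms of right modules.

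\begin{theorem}\label{thm:main2}
Let $W = S_n$, and let $c > 0$ have denominator $m$ with $1 < m \leq n$.
\begin{enumerate}
\item There are bimodule isomorphisms, compatible with composition,
\[
\homf{L_c(\mu + m\nu)}{L_c(\mu' + m\nu')} \cong
\begin{cases} \Hom_{H^{\opp}}(B_\nu, B_{\nu'}) & \text{if } \mu = \mu', \\ 0 & \text{otherwise.} \end{cases}
\]
\item The algebra $H/P_i$ is a maximal order if and only if $i = 0$ or $i = \lfloor n/m \rfloor$.
\end{enumerate}
\end{theorem}

The reason for (2) is geometric. An intermediate support has several branches along the next smaller one. The projections onto these branches give rise to an order larger than $H/P_i$, and this order acts on every irreducible with annihilator $P_i$.

Our last result concerns arbitrary $W$. The $\KZ$ functor of \cite{GGOR} assigns to $M \in \cO$ a representation of the braid group $\Br$ of $W$. In \cite{Si1}, a normal subgroup $W_c \subseteq W$ is constructed explicitly from $c$. Let $\Br_c$ be the kernel of $\Br \to W/W_c$.

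\begin{theorem}\label{thm:main3}
Let $W$ be any complex reflection group and $c$ any parameter.
\begin{enumerate}
\item Let $M \in \cO$ be nonzero and torsion-free over $\CC[\fh]$. Then $M$ is Kostant positive if and only if $\End_{\Br_c}(\KZ(M)) = \CC$.
\item If $L \in \cO$ is irreducible and Kostant positive, then $H/\Ann(L)$ is a maximal order.
\end{enumerate}
\end{theorem}

Part (1) applies to all standard modules and to all irreducibles with full support. In contrast with Verma modules over $\mathfrak{g}$, standard modules can be Kostant negative, see Example \ref{ex:verma}. The idea of relating Kostant's problem to maximal orders is due to Joseph and Stafford, \cite{JS}, in the setting of enveloping algebras. For irreducibles of proper support outside of type $A$, we obtain only the necessary condition (2), and we leave their classification open.

The paper is arranged as follows. Sections \ref{sect:prelim} and \ref{sect:hc} collect what we need about category $\cO$ and Harish-Chandra bimodules, and end with a lemma that produces locally finite maps. Theorem \ref{thm:main3} is proved in Section \ref{sect:general}. In Section \ref{sect:typeA} we pass to the symmetric group, compute how the bimodules $B_\nu$ act on certain irreducibles, and deduce the first part of Theorem \ref{thm:main2}. Section \ref{sect:orders} contains the proofs of its second part and of Theorem \ref{thm:main}.

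\section{Rational Cherednik algebras and category $\cO$}\label{sect:prelim}

\subsection{The algebra and its category $\cO$}
Let $S \subseteq W$ be the set of reflections and let $c \colon S \to \CC$ be invariant under conjugation. For $s \in S$, choose $\alpha_s \in \fh^*$ and $\alpha_s^\vee \in \fh$ spanning the images of $1 - s$, with $\langle \alpha_s, \alpha_s^\vee\rangle = 2$. The algebra $H = H_c(W)$ is generated by $W$, $x \in \fh^*$ and $y \in \fh$, subject to the relations of $T(\fh \oplus \fh^*) \rtimes W$ and
\[
[x,x'] = [y,y'] = 0, \qquad [y,x] = \langle y,x\rangle - \sum_{s \in S} c(s)\langle y, \alpha_s\rangle \langle \alpha_s^\vee, x\rangle s.
\]
It is a Noetherian algebra.

The category $\cO$ consists of the finitely generated $H$-modules with a locally nilpotent action of $\fh$, \cite{GGOR}. Its objects have finite length. They are finitely generated over $\CC[\fh]$, so they have a support in $\fh$. An irreducible representation $\lambda$ of $W$ gives a standard module $\Delta(\lambda)$, which is free over $\CC[\fh]$ and has a unique irreducible quotient $L(\lambda) = L_c(\lambda)$. We abbreviate $\Delta := \Delta(\triv)$.

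Over a $\CC$-algebra of countable dimension, irreducible modules have only scalar endomorphisms. Hence external tensor products of irreducible modules over such algebras are irreducible. We will use these facts without comment.

\subsection{Localization}\label{subsect:loc}
Let $\delta \in \CC[\fh]^W$ be a polynomial whose zero set is the union of the reflection hyperplanes, and let $\fh^{reg}$ be the complement of this union. A superscript $\circ$ will denote localization at $\delta$. The algebra $H$ embeds in $H^\circ \cong D(\fh^{reg}) \rtimes W$, which is simple with center $\CC$. Therefore every nonzero ideal of $H$ contains a power of $\delta$, and $H$ is prime.

For $M \in \cO$, the module $M^\circ$ defines a local system on $\fh^{reg}/W$, and $\KZ(M)$ is the corresponding representation of $\Br = \pi_1(\fh^{reg}/W)$. The functor $\KZ$ is exact. It induces a fully faithful functor on the quotient of $\cO$ by the subcategory of torsion modules, \cite[Section 5]{GGOR}.

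\subsection{Restriction functors}\label{subsect:resO}
Let $W'$ be the stabilizer of a point $b \in \fh$. Let $H'$ be the Cherednik algebra of $W'$ acting on $\fh' := \fh/\fh^{W'}$, and put $A := H' \otimes D(\fh^{W'})$. Write $\widehat{Z}$ for the completion of $\CC[\fh]^W$ at the image of $b$. We identify it with the completion of $\CC[\fh]^{W'}$ at $0$. Extending scalars to $\widehat{Z}$, on the left or equivalently on the right, turns $H$ and $A$ into algebras $\widehat{H}$ and $\widehat{A}$. These are flat on both sides over $H$ and $H'$, respectively. By \cite[Theorem 3.2]{BE},
\begin{equation}\label{eqn:BE}
\widehat{H} \cong \Mat_{|W/W'|}(\widehat{A}).
\end{equation}

From this isomorphism, Bezrukavnikov and Etingof construct an exact functor $\Res$ from $\cO$ to the category $\cO$ of $H'$. The support of $\Res(M)$ is the transverse slice at $b$ to the support of $M$. If Grothendieck groups are identified with those of $W$ and $W'$ by means of the standard modules, then $\Res$ induces the usual restriction of representations, \cite[Proposition 3.14]{BE}. Moreover, $\Res(\Delta)$ is the module $\Delta' := \Delta(\triv)$ of $H'$, see \cite[Section 2.2]{Si2}.

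\section{Harish-Chandra bimodules}\label{sect:hc}

\subsection{Basic properties}
An $H$-bimodule is \emph{Harish-Chandra} (HC) if it is finitely generated and $\ad(a)$ acts locally nilpotently on it for all $a \in \CC[\fh]^W \cup \CC[\fh^*]^W$. These bimodules form an abelian category $\HC$. Unadorned tensor products with an $H$-bimodule are taken over $H$.

\begin{proposition}\label{prop:basic}
Let $B, B' \in \HC$ and $M, N \in \cO$.
\begin{enumerate}
\item $B$ is finitely generated on either side, \cite[Section 3]{BEG}, and has finite length as a bimodule, \cite[Corollary 6.3.3]{Gi}.
\item $B \otimes B' \in \HC$ and $B \otimes M \in \cO$. If $M$ is projective in $\cO$, then $\bullet \otimes M$ is exact on $\HC$, \cite[Proposition 3.1 and Lemma 3.9]{L2}.
\item $\homf{M}{N} \in \HC$, \cite[Proposition 5.7.1]{L1}.
\item The left and right annihilators of $B$ satisfy $\GK H/\LAnn(B) = \GK H/\RAnn(B)$, \cite[Lemma 4.2]{L3}.
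\item The regular bimodule $H$ is injective in $\HC$, \cite[Proposition 2.11]{Si1}.
\end{enumerate}
\end{proposition}

The tensor-Hom adjunction gives
\begin{equation}\label{eqn:adj}
\Hom_{\HC}(B, \homf{M}{N}) = \Hom_H(B \otimes M, N).
\end{equation}
Since $\ad(\delta)$ is locally nilpotent on $B$, the left and right localizations of $B$ agree and form an $H^\circ$-bimodule $B^\circ$. We say that $B$ has \emph{full support} if $B^\circ \neq 0$. Being prime and of finite length, $H$ has a smallest nonzero ideal $J$. We have $J^2 = J$, and an irreducible $B$ has full support if and only if $JB = B$.

\begin{theorem}[Theorem 1.1 and Sections 4--5, \cite{Si1}]\label{thm:full}
There is a bijection $B \mapsto \rho_B$ from the irreducible HC bimodules with full support to the irreducible representations of $W/W_c$, such that $\KZ(B \otimes M) \cong \rho_B \otimes_{\CC} \KZ(M)$ for all $M \in \cO$. It sends $J$ to the trivial representation. If $W$ is a Coxeter group and $c$ takes integer values, then $W_c = \{1\}$.
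\end{theorem}

The following property of Serre quotients will be used twice. If an object $X$ has no nonzero quotient in a Serre subcategory and $Y$ has no nonzero subobject in it, then $\Hom(X,Y)$ does not change on passing to the quotient category.

\subsection{Restriction functors}\label{subsect:resHC}
Keep the notation of Section \ref{subsect:resO}. Losev constructed an exact functor $B \mapsto B_\heartsuit$ from $\HC$ to the category of HC $H'$-bimodules. It satisfies $H_\heartsuit = H'$ and
\begin{equation}\label{eqn:compat}
\Res(B \otimes M) \cong B_\heartsuit \otimes_{H'} \Res(M),
\end{equation}
see \cite[Section 3]{L1} and \cite[Section 3.3]{L2}. By construction, \eqref{eqn:BE} matches the completion of $B$ with that of $B_\heartsuit \otimes_{\CC} D(\fh^{W'})$. We need this only for an ideal $I \subseteq H$. In that case $I_\heartsuit$ is an ideal of $H'$, and \eqref{eqn:BE} restricts to an isomorphism of two-sided ideals
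\begin{equation}\label{eqn:ideals}
I\widehat{H} \cong \Mat_{|W/W'|}(I_\heartsuit \widehat{A}).
\end{equation}

\subsection{Locally finite maps}

\begin{lemma}\label{lemma:ann}
Let $K, L \in \cO$, with $L$ irreducible, and let $F \subseteq \homf{K}{L}$ be a nonzero sub-bimodule. Then $\LAnn(F) = \Ann(L)$ and $\GK H/\Ann(K) \geq \GK H/\Ann(L)$. If $K$ is irreducible, then $\RAnn(F) = \Ann(K)$.
\end{lemma}
\begin{proof}
The images of the maps in $F$ span a nonzero submodule of $L$, hence all of $L$. This gives the first equality. The inequality follows from $\Ann(K) \subseteq \RAnn(F)$ and Proposition \ref{prop:basic}(4). If $K$ is irreducible, the common kernel of the maps in $F$ is a proper submodule of $K$, hence zero. This gives the last equality.
\end{proof}

\begin{lemma}\label{lemma:transfer}
Let $\varphi \colon B \to B'$ be a homomorphism of right modules between HC bimodules.
\begin{enumerate}
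\item As a map between left modules, $\varphi$ is locally finite.
\item Let $N \in \cO$, and let $\pi \colon B \otimes N \to L$ and $\pi' \colon B' \otimes N \to L'$ be epimorphisms onto irreducible modules. Assume that $\GK H/\Ann(\ker \pi) < \GK H/\Ann(L')$. Then there exists $f \in \homf{L}{L'}$ such that $f \circ \pi = \pi' \circ (\varphi \otimes 1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $a \in \CC[\fh]^W \cup \CC[\fh^*]^W$ and $v \in B$. Since $\varphi(va) = \varphi(v)a$, we have
\[
(\ad(a)\varphi)(v) = a\varphi(v) - \varphi(av) = \ad(a)(\varphi(v)) - \varphi(\ad(a)v).
\]
By iteration,
\[
(\ad(a)^r\varphi)(v) = \sum_{j} (-1)^j \binom{r}{j} \ad(a)^{r-j}\bigl(\varphi(\ad(a)^j v)\bigr).
\]
For fixed $v$, this vanishes when $r$ is large. The map $\ad(a)^r\varphi$ is right linear and $B$ is a finitely generated right module, so (1) follows.

By (1), the map $\pi' \circ (\varphi \otimes 1)$ is locally finite. Its restriction to $\ker \pi$ belongs to $\homf{\ker\pi}{L'}$, which is zero by Lemma \ref{lemma:ann}. So it descends to a locally finite map on $L$.
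\end{proof}

\section{Kostant's problem for complex reflection groups}\label{sect:general}

In this section we prove Theorem \ref{thm:main3}.

\subsection{Torsion-free modules}

\begin{proof}[Proof of Theorem \ref{thm:main3}(1)]
Put $E := \homf{M}{M}$ and $V := \KZ(M)$. No power of $\delta$ kills $M$, so $H \to E$ is injective. By Proposition \ref{prop:basic}(5), it splits as a map of bimodules. The complement has finite length, so it vanishes exactly when its socle does. Thus $M$ is Kostant positive if and only if
\begin{equation}\label{eqn:socle}
\dim \Hom_{\HC}(B, E) = \dim \Hom_{\HC}(B, H) \quad \text{for every irreducible } B \in \HC.
\end{equation}
The right-hand side is $1$ if $B \cong J$, and $0$ otherwise.

We compute the left-hand side using \eqref{eqn:adj}. If $B^\circ = 0$, then $B \otimes M$ is torsion and we get $0$. If $B$ has full support, then $J(B \otimes M) = B \otimes M$. Torsion modules in $\cO$ are killed by a power of $\delta$, hence by $J$, so $B \otimes M$ has no nonzero torsion quotient. As $M$ is torsion-free, Section \ref{subsect:loc} and Theorem \ref{thm:full} give
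\[
\Hom_H(B \otimes M, M) = \Hom_{\Br}(\rho_B \otimes_{\CC} V, V) = \Hom_{W/W_c}(\rho_B, \End_{\Br_c}(V)).
\]
So \eqref{eqn:socle} says that the representation $\End_{\Br_c}(V)$ of the finite group $W/W_c$ is the trivial one-dimensional representation.
\end{proof}

\begin{corollary}\label{cor:coxeter}
Let $W$ be a Coxeter group and assume that $c(s) \notin \ZZ$ for all $s \in S$. Then $W_c = W$, and every irreducible with full support is Kostant positive. If $2c(s) \notin \ZZ$ for all $s \in S$, then so is every standard module.
\end{corollary}
\begin{proof}
On a module $\KZ(M)$, the braid generator corresponding to $s$ satisfies the relation $(T_s - 1)(T_s + q_s) = 0$, where $q_s = \exp(\pm 2\pi\sqrt{-1}c(s)) \neq 1$, \cite[Theorem 5.13]{GGOR}. In particular, $-1$ is not an eigenvalue of $T_s$. This applies to $\rho_B \cong \KZ(B \otimes \Delta)$, on which $T_s^2 = 1$. So every $\rho_B$ is trivial, that is, $W_c = W$.

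An irreducible $L$ with full support is torsion-free, and $\End_{\Br}(\KZ(L)) = \End_H(L) = \CC$. Under the second assumption, $\KZ$ is fully faithful on standard modules, \cite[Proposition 5.9]{GGOR}, and these have only scalar endomorphisms.
\end{proof}

\begin{example}\label{ex:verma}
For $W = S_5$ and $c = 1/2$, the module $\Delta(3,1,1)$ is Kostant negative. Indeed, $V := \KZ(\Delta(\fh))$ is the reduced Burau representation at $-1$, which is irreducible of dimension $4$ and preserves a symplectic form. For a reflection $s$, the operator $1 - s$ on $\wedge^2\fh$ is the derivation that extends $1 - s$ on $\fh$. Comparing the KZ connections, we get $\KZ(\Delta(\wedge^2\fh)) \cong \wedge^2 V$. The symplectic form splits off a trivial summand from this representation.
\end{example}

\subsection{Maximal orders}
Let $R$ be a prime Noetherian algebra with ring of fractions $Q(R)$. For a nonzero ideal $I$, put
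\[
O_l(I) := \{q \in Q(R) : qI \subseteq I\}, \qquad O_r(I) := \{q \in Q(R) : Iq \subseteq I\}.
\]
Then $O_l(I) = \End_{R^{\opp}}(I)$, and $R$ is a maximal order if and only if $O_l(I) = O_r(I) = R$ for all $I \neq 0$, see \cite[Sections 3.1 and 5.1]{MR}. Recall also that $\GK R/I < \GK R$ when the latter is finite, because $I$ contains a regular element.

\begin{proof}[Proof of Theorem \ref{thm:main3}(2)]
Let $R := H/\Ann(L)$ and let $I \subseteq R$ be a nonzero ideal. We claim that every right module homomorphism $\varphi \colon I \to R$ is left multiplication by an element of $R$.

The action map $\pi \colon I \otimes L \to L$ is onto. Its kernel is killed by $I$, since $a\sum_j a_j \otimes v_j = a \otimes \sum_j a_jv_j$ for $a \in I$. So Lemma \ref{lemma:transfer}, with $B = I$ and $B' = R$, gives $f \in \homf{L}{L}$ such that $f \circ a = \varphi(a)$ on $L$ for all $a \in I$. By assumption $f \in R$, and the claim follows. Consequently,
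\begin{equation}\label{eqn:reflexive}
q \in Q(R),\ qI \subseteq R \text{ for some nonzero ideal } I \quad \Longrightarrow \quad q \in R.
\end{equation}
In particular, $O_l(I) = R$.

Now let $q \in O_r(I)$. Right multiplication by $q$ is an endomorphism of the left module $I$. By Lemma \ref{lemma:transfer}(1) with the two sides exchanged, $F := R + RqR$ is a HC bimodule. The quotient $F/R$ is killed on the left by $I$. By Proposition \ref{prop:basic}(4), it is then killed on the right by a nonzero ideal of $R$, and \eqref{eqn:reflexive} gives $q \in R$.
\end{proof}

\section{Locally finite maps in type $A$}\label{sect:typeA}

From here until Section \ref{subsect:proofmain}, we take $W = S_n$ and $c > 0$ with denominator $m$, where $1 < m \leq n$. We set $\ell := \lfloor n/m\rfloor$. The plan is to obtain $L(\mu + m\nu)$ by applying $B_\nu$ to the irreducible in which $\nu$ is replaced by a single row. For one special $\mu$ this is Simental's theorem, and restriction functors will show that the value of $\mu$ plays no role.

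\subsection{Ideals, irreducibles and bimodules}\label{subsect:known}
For $0 \leq i \leq \ell$, let $X_i \subseteq \fh$ be the set of points whose coordinates include $i$ disjoint groups of $m$ equal numbers.

\begin{theorem}[Theorem 5.8.1, \cite{L1}, and \cite{Wi}]\label{thm:ideals}
The ideals of $H$ form a chain
\[
0 = P_0 \subsetneq P_1 \subsetneq \dots \subsetneq P_\ell \subsetneq P_{\ell + 1} = H.
\]
The module $L(\mu + m\nu)$ has support $X_{|\nu|}$ and annihilator $P_{|\nu|}$.
\end{theorem}

All proper ideals are therefore prime, and so $P_i^2 = P_i$. Put $R_i := H/P_i$, and let $T_i := P_{i+1}/P_i$ be its smallest nonzero ideal. The algebras $R_i$ have distinct GK dimensions, so by Proposition \ref{prop:basic}(4) the two annihilators of a HC bimodule coincide. Let $\cO^i \subseteq \cO$ and $\HC^i \subseteq \HC$ consist of the objects killed by $P_i$. These are Serre subcategories because $P_i$ is idempotent.

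Let $\tau_k$ be the partition of $k$ of the form $((m-1)^a, b)$ with $0 \leq b < m - 1$.

\begin{theorem}[Simental]\label{thm:simental}
The following holds.
\begin{enumerate}
\item The functor $\Phi := \bullet \otimes \Delta \colon \HC \to \cO$ is exact and fully faithful. The irreducible HC bimodules $B_\nu$ are labeled by the partitions with $|\nu| \leq \ell$, in such a way that $\Phi(B_\nu) = L(\tau_{n - m|\nu|} + m\nu)$, \cite[Theorem 1.1]{Si2}.
\item The quotient $\cC_i := \HC^i/\HC^{i+1}$, with the tensor product over $H$, is monoidally equivalent to $\Rep(S_i)$, \cite[Theorem 1.2]{Si1}.
\end{enumerate}
\end{theorem}

For an ideal $I$ we have $\Phi(IB) = I\Phi(B)$. So the annihilator of $B_\nu$ is $P_{|\nu|}$.

Finally, identify the sum over all $n \geq 0$ of the rational Grothendieck groups of the categories $\cO$ with the ring $\Lambda$ of symmetric functions, by sending $[\Delta(\lambda)]$ to the Schur function $s_\lambda$. The restriction functors induce the components of the coproduct of $\Lambda$. For $m$-restricted $\mu$ we have
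\begin{equation}\label{eqn:steinberg}
[L(\mu + m\nu)] = [L(\mu)] \cdot s_\nu[p_m], \qquad \text{where } s_\nu[p_m] := s_\nu(x_1^m, x_2^m, \dots).
\end{equation}
This is the quantum Steinberg tensor product theorem, \cite[Section 3.2]{Do}, transported through the equivalence between $\cO$ and modules over the $q$-Schur algebra. For that equivalence see \cite[Theorem 6.11]{Ro}, and \cite{L4, RSVV} for $m = 2$. The case of minimal support is also \cite[Theorem 1.4]{EGL}. In particular, the finite-dimensional module $Y := L((m))$ over $H_c(S_m)$ has class $p_m$.

\subsection{Partial localization}
Fix $0 \leq i \leq \ell$ and put $k := n - mi$. Consider a parabolic subgroup $W' = W_1 \times S_k$, where $W_1$ is either $S_{mi}$ or $S_m^{\times i}$. Accordingly, $H' = H_1 \otimes_{\CC} H_2$. We compose $\Res$ with localization at the element $\delta$ of $H_2$, and we now use the superscript $\circ$ for this partial localization. If $k \leq 1$, then $H_2 = H_2^\circ = \CC$. This gives an exact functor from $\cO$ to modules over $H_1 \otimes_{\CC} H_2^\circ$. We call it $\kappa$ when $W_1 = S_{mi}$, and $\kappa'$ when $W_1 = S_m^{\times i}$. We write $\dim \nu$ for the dimension of the irreducible representation of $S_{|\nu|}$ labeled by $\nu$.

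\begin{lemma}\label{lemma:kappa}
Both $\kappa$ and $\kappa'$ vanish on $\cO^{i+1}$. If $|\nu| = i$, then
\[
\kappa(L(\mu + m\nu)) \cong L(m\nu) \boxtimes L(\mu)^\circ,
\]
and these modules are irreducible and pairwise non-isomorphic. The module $\kappa'(L(\mu + m\nu))$ has length $\dim\nu$, and all its composition factors are isomorphic to $Y^{\boxtimes i} \boxtimes L(\mu)^\circ$.
\end{lemma}
\begin{proof}
Localization kills an irreducible $L_1 \boxtimes L(\beta)$ unless $\beta$ is $m$-restricted. It sends the remaining irreducibles to pairwise non-isomorphic irreducibles. By \eqref{eqn:steinberg}, the classes $[L(\beta)]$ with $\beta$ not $m$-restricted span the ideal $\fa := (p_m, p_{2m}, \dots) \subseteq \Lambda$. So it suffices to compute the class of $\Res L(\mu + m\nu)$ modulo $\fa$ in the last tensor factor.

Modulo $\Lambda \otimes \fa$, the coproduct of $s_\nu[p_m]$ is $s_\nu[p_m] \otimes 1$. Hence the coproduct of $[L(\mu + m\nu)]$ is congruent to the product of $s_\nu[p_m] \otimes 1$ with the coproduct of $[L(\mu)]$. The component of bidegree $(mi, k)$ of this product is $0$ if $|\nu| > i$, and it is $s_\nu[p_m] \otimes [L(\mu)]$ if $|\nu| = i$. This proves the assertions on $\kappa$. Those on $\kappa'$ follow, since the component of degree $(m, \dots, m)$ of the iterated coproduct of $s_\nu[p_m]$ is $(\dim \nu)\, p_m^{\otimes i}$.
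\end{proof}

The next lemma says that HC bimodules do not act on the second factor.

\begin{lemma}\label{lemma:factor}
For $B \in \HC$ there is an $H_1$-bimodule $B_\kappa$ such that $\kappa(B \otimes N) \cong B_\kappa \otimes_{H_1} \kappa(N)$ for all $N \in \cO$. The same holds for $\kappa'$.
\end{lemma}
\begin{proof}
Put $C := B_\heartsuit$. Every finitely generated $H_2$-sub-bimodule $C_0 \subseteq C$ is HC. We claim that $C_0^\circ$ is a direct sum of copies of $H_2^\circ$.

This is clear for $k \leq 1$, so let $k \geq 2$. We may divide $C_0$ by its largest sub-bimodule with zero localization, and so assume that all its irreducible sub-bimodules have full support. By Theorem \ref{thm:full} and Corollary \ref{cor:coxeter}, the socle of $C_0$ is then a sum of copies of the smallest nonzero ideal of $H_2$. Since $H_2$ is injective, $C_0$ embeds in a direct sum of copies of $H_2$. The bimodule $H_2^\circ$ is irreducible, and the claim follows.

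So $C^\circ$, as an $H_2^\circ$-bimodule, is a sum of copies of $H_2^\circ$. The center of $H_2^\circ$ is $\CC$, hence $C^\circ = B_\kappa \otimes_{\CC} H_2^\circ$, where $B_\kappa$ is the centralizer of $H_2^\circ$ in $C^\circ$. This centralizer is an $H_1$-bimodule. Now localize \eqref{eqn:compat}. The argument applies to both choices of $W_1$.
\end{proof}

\subsection{The action of the irreducible bimodules}
For an $m$-restricted partition $\mu$ of $k$, put $L_\mu := L(\mu + (mi))$. This is the irreducible whose partition $\nu$ is the row $(i)$.

We first look at $\Delta_i := \Phi(R_i) = \Delta/P_i\Delta$. It contains the irreducible $\Phi(T_i)$, and the quotient lies in $\cO^{i+1}$. So $\kappa(\Delta_i) \cong L(m\nu) \boxtimes L(\tau_k)^\circ$ for some partition $\nu$ of $i$. On the other hand, $\kappa(\Delta_i)$ is a quotient of $\kappa(\Delta) = \Delta((mi)) \boxtimes \Delta((k))^\circ$. Hence $\nu = (i)$, and
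\begin{equation}\label{eqn:Deltai}
\Phi(T_i) = L_{\tau_k}, \qquad \kappa(\Delta_i) \cong L((mi)) \boxtimes L(\tau_k)^\circ.
\end{equation}

\begin{proposition}\label{prop:action}
Let $|\nu| = i$. There is an exact sequence
\[
0 \to K \to B_\nu \otimes L_\mu \to L(\mu + m\nu) \to 0
\]
with $K \in \cO^{i+1}$, and $L(\mu + m\nu)$ is the only irreducible quotient of $B_\nu \otimes L_\mu$.
\end{proposition}
\begin{proof}
Since $B_\nu P_i = 0$, we have $B_\nu \otimes \Delta_i = \Phi(B_\nu) = L(\tau_k + m\nu)$. Apply $\kappa$. By Lemmas \ref{lemma:kappa} and \ref{lemma:factor} together with \eqref{eqn:Deltai},
\[
\bigl((B_\nu)_\kappa \otimes_{H_1} L((mi))\bigr) \boxtimes L(\tau_k)^\circ \cong L(m\nu) \boxtimes L(\tau_k)^\circ.
\]
Taking $\Hom_{H_2^\circ}(L(\tau_k)^\circ, \bullet)$, we find $(B_\nu)_\kappa \otimes_{H_1} L((mi)) \cong L(m\nu)$. The same two lemmas now give, for every $\mu$,
\[
\kappa(B_\nu \otimes L_\mu) \cong L(m\nu) \boxtimes L(\mu)^\circ.
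\]
The module $B_\nu \otimes L_\mu$ lies in $\cO^i$. By Lemma \ref{lemma:kappa}, it has exactly one composition factor outside of $\cO^{i+1}$, namely $L(\mu + m\nu)$. It has no nonzero quotient in $\cO^{i+1}$, because $P_{i+1}B_\nu = B_\nu$. The result follows.
\end{proof}

\begin{corollary}\label{cor:socle}
Let $|\nu| = i$ and $G := \homf{L_\mu}{L(\mu' + m\nu)}$. If $\mu \neq \mu'$, then $G = 0$. If $\mu = \mu'$, then the socle of $G$ is isomorphic to $B_\nu$ and equals $GP_{i+1}$.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma:ann}, an irreducible sub-bimodule of $G$ has annihilator $P_i$, so it is some $B_\rho$ with $|\rho| = i$. By \eqref{eqn:adj} and Proposition \ref{prop:action}, the space $\Hom_{\HC}(B_\rho, G)$ is one-dimensional if $(\mu, \rho) = (\mu', \nu)$, and zero otherwise. This determines the socle of $G$ in both cases.

Let $\mu = \mu'$. The category $\cC_i$ is semisimple, so in it $B_\nu$ has a complement inside $G$. This complement is the image of a sub-bimodule of $G$. That sub-bimodule does not contain the socle, so it is zero. Hence $G/B_\nu \in \HC^{i+1}$, and $GP_{i+1} \subseteq B_\nu = B_\nu P_{i+1} \subseteq GP_{i+1}$.
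\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}(1)}
Put $L := L(\mu + m\nu)$ and $L' := L(\mu' + m\nu')$. If $|\nu| \neq |\nu'|$, then $\mu \neq \mu'$. In this case $\homf{L}{L'} = 0$ by Lemma \ref{lemma:ann}, since the two annihilators of a HC bimodule coincide. So assume that $|\nu| = |\nu'| = i$.

Regard $B_\nu$ as the socle of $\homf{L_\mu}{L}$, and similarly for $B_{\nu'}$. The images of the maps in $B_\nu$ span $L$. So an element $f \in \homf{L}{L'}$ is determined by the compositions $f \circ v$ with $v \in B_\nu$. Moreover,
\[
f \circ B_\nu = (f \circ B_\nu)P_{i+1} \subseteq \homf{L_\mu}{L'}P_{i+1}.
\]
If $\mu \neq \mu'$, the last bimodule is zero by Corollary \ref{cor:socle}, and hence $f = 0$. If $\mu = \mu'$, it is $B_{\nu'}$, and we obtain an injective map
\[
\homf{L}{L'} \longrightarrow \Hom_{H^{\opp}}(B_\nu, B_{\nu'}), \qquad f \longmapsto (v \mapsto f \circ v).
\]
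It is a map of bimodules and it respects composition.

To see that it is onto, let $\varphi \in \Hom_{H^{\opp}}(B_\nu, B_{\nu'})$. By Proposition \ref{prop:action}, the evaluation maps $B_\nu \otimes L_\mu \to L$ and $B_{\nu'} \otimes L_\mu \to L'$ satisfy the hypothesis of Lemma \ref{lemma:transfer}(2). That lemma provides a locally finite $f$ with $f \circ v = \varphi(v)$ for all $v \in B_\nu$. \qed

\subsection{The image in $\cC_i$}
For $B \in \HC^i$, write $\overline{B}$ for the representation of $S_i$ assigned to it by Theorem \ref{thm:simental}(2). The unit object $\overline{R}_i$ is one-dimensional.

\begin{lemma}\label{lemma:dim}
If $|\nu| = i$, then $\dim \overline{B}_\nu = \dim \nu$.
\end{lemma}
\begin{proof}
For $N \in \cO^i$, let $e(N)$ be the length of $\kappa'(N)$. For $B \in \HC^i$, put $d(B) := e(\Phi(B))$. By Lemma \ref{lemma:kappa}, the function $d$ is additive on exact sequences, vanishes on $\HC^{i+1}$, and satisfies $d(B_\nu) = \dim\nu$. By \eqref{eqn:Deltai} we also have $d(R_i) = e(\Delta_i) = 1$.

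We check that $d$ is multiplicative. The kernel of the surjection $H_1 \to \End_{\CC}(Y^{\boxtimes i})$ is a sum of idempotent ideals, hence idempotent. It kills the composition factors of $\kappa'(N)$, so it kills $\kappa'(N)$. Thus $\kappa'(N) \cong Y^{\boxtimes i} \boxtimes U$ for an $H_2^\circ$-module $U$ of length $e(N)$. By Lemma \ref{lemma:factor}, $e(B \otimes N)$ is $e(N)$ times the length of $B_{\kappa'} \otimes_{H_1} Y^{\boxtimes i}$. Taking $N = \Delta_i$ shows that this length is $d(B)$. Taking $N = \Phi(B')$ then gives $d(B \otimes B') = d(B)d(B')$.

So $d$ is a ring homomorphism on the representation ring of $S_i$, that is, the evaluation of characters at some element of $S_i$. It is positive on all irreducibles, hence on the regular representation. So this element is the identity.
\end{proof}

\begin{proposition}\label{prop:generic}
Let $L = L(\mu + m\nu)$ with $|\nu| = i$, and put $E := \homf{L}{L}$. Then $\dim \overline{E} = (\dim \nu)^2$. In particular, $E/R_i \in \HC^{i+1}$ if and only if $\dim\nu = 1$.
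\end{proposition}
\begin{proof}
Let $|\rho| = i$. Theorem \ref{thm:main2}(1) and adjunction give
\[
\Hom_{\HC}(B_\rho, E) = \Hom_{\HC}(B_\rho \otimes B_\nu, B_\nu).
\]
The bimodules $B_\rho$ and $B_\rho \otimes B_\nu$ have no nonzero quotients in $\HC^{i+1}$, because $P_{i+1}B_\rho = B_\rho$. The bimodules $B_\nu$ and $E$ have no nonzero sub-bimodules in $\HC^{i+1}$, the latter by Lemma \ref{lemma:ann}. So both spaces can be computed in $\cC_i$. It follows that $\overline{E} \cong \overline{B}_\nu \otimes_{\CC} \overline{B}_\nu^{\,*}$, and we conclude by Lemma \ref{lemma:dim}.
\end{proof}

\section{Primitive quotients in type $A$}\label{sect:orders}

Let $R$ be a Noetherian ring and $T \subseteq R$ an ideal. Consider the left $R$-module
\[
\mathcal{E}(R,T) := \coker\bigl(R \to \Hom_{R^{\opp}}(T,R)\bigr) = \Ext^1_{R^{\opp}}(R/T, R).
\]
We will show that $\mathcal{E}(R_i, T_i) \neq 0$ for $0 < i < \ell$. We first do the computation on a slice at a general point of $X_{i+1}$, where $X_i$ has $i+1$ branches.

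\subsection{The computation on the slice}
Let $0 < i < \ell$ and $W' := S_m^{\times(i+1)}$, so that $H' = H_c(S_m)^{\otimes(i+1)}$. The algebra $H_c(S_m)$ is prime and has a single nonzero proper ideal $J$, with quotient $Q := \End_{\CC}(Y)$.

For a subset $\Sigma \subseteq \{1, \dots, i+1\}$, let $F_\Sigma$ be the external tensor product with $Q$ in the positions of $\Sigma$ and $J$ in the other positions. These $H'$-bimodules are irreducible and pairwise non-isomorphic. They are the composition factors of $H'$, and each occurs once. Hence an ideal of $H'$ is determined by the set of composition factors of the quotient.

For $1 \leq a \leq i+1$, let $R^{(a)}$ be the quotient algebra of $H'$ with $H_c(S_m)$ in position $a$ and $Q$ in the other positions. Let $T^{(a)} \subseteq R^{(a)}$ be the ideal obtained by putting $J$ in position $a$. Finally, set $R' := H'/(P_i)_\heartsuit$ and $T' := (P_{i+1})_\heartsuit/(P_i)_\heartsuit$.

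\begin{lemma}\label{lemma:slice}
The module $\mathcal{E}(R', T')$ contains a nonzero finite-dimensional submodule.
\end{lemma}
\begin{proof}
We begin by identifying $R'$ and $T'$. The space $\fh'$ is a direct sum of $i+1$ reflection representations of $S_m$. Let $\fh_\Sigma \subseteq \fh'$ be the subspace where the components in $\Sigma$ vanish. The functor $\bullet \otimes_{H'} \Delta'$ is exact on HC bimodules, since $\Delta'$ is projective for $c > 0$. It sends $F_\Sigma$ to a module with support $\fh_\Sigma$. By \eqref{eqn:compat}, it sends $H'/(P_j)_\heartsuit$ to $\Res(\Delta_j)$. The support of $\Delta_j$ is $X_j$, so that of $\Res(\Delta_j)$ is the union of the $\fh_\Sigma$ with $|\Sigma| \geq j$.

For $j = i+1$, this shows that $R'/T' = Q^{\otimes(i+1)}$. For $j = i$, it shows that the composition factors of $R'$ have $|\Sigma| \geq i$, and that all $F_\Sigma$ with $|\Sigma| = i$ occur. Thus the composition factors of $R'$ are exactly the $F_\Sigma$ with $|\Sigma| \geq i$. The image of $H'$ in
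\[
\widetilde{R} := R^{(1)} \times \dots \times R^{(i+1)}
\]
has the same set of composition factors. So $R'$ is this image.

Now $T'$ is contained in $\prod_a T^{(a)}$, and both have length $i+1$. So they are equal, and $T'$ is an ideal of $\widetilde{R}$. Its left annihilator in $\widetilde{R}$ is zero, because each $R^{(a)}$ is prime. Left multiplication therefore embeds $\widetilde{R}/R'$ in $\mathcal{E}(R', T')$. Finally, $\widetilde{R}/R'$ is the quotient of $i+1$ copies of $Q^{\otimes(i+1)}$ by the diagonal. It is finite-dimensional, and it is nonzero since $i > 0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}(2)}
We pass from the slice to $R_i$ by flat base change.

\begin{lemma}\label{lemma:basechange}
Let $R \to \widehat{R}$ be a ring homomorphism, with $R$ Noetherian and $\widehat{R}$ flat over $R$ on both sides. Let $T \subseteq R$ be an ideal such that $T\widehat{R}$ is two-sided. Then $\mathcal{E}(\widehat{R}, T\widehat{R}) \cong \widehat{R} \otimes_R \mathcal{E}(R,T)$.
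\end{lemma}
\begin{proof}
Flatness on one side gives $T\widehat{R} = T \otimes_R \widehat{R}$, so $\Hom_{\widehat{R}^{\opp}}(T\widehat{R}, \widehat{R}) = \Hom_{R^{\opp}}(T, \widehat{R})$. As $T$ is finitely presented, flatness on the other side identifies the latter with $\widehat{R} \otimes_R \Hom_{R^{\opp}}(T,R)$. Now take cokernels.
\end{proof}

Let $0 < i < \ell$, and put $\widehat{R} := \widehat{H}/P_i\widehat{H}$ and $\widehat{R}' := \widehat{A}/(P_i)_\heartsuit\widehat{A}$. These algebras are flat on both sides over $R_i$ and $R'$, respectively.

Let $U$ be the submodule provided by Lemma \ref{lemma:slice}. Then $\widehat{R}' \otimes_{R'} U$ is obtained from $U \otimes_{\CC} D(\fh^{W'})$ by extending scalars to $\widehat{Z}$. The finite-dimensional $H'$-module $U$ is supported at $0$, so the result is nonzero modulo the maximal ideal of $\widehat{Z}$. By flatness and Lemma \ref{lemma:basechange}, we get $\mathcal{E}(\widehat{R}', T'\widehat{R}') \neq 0$.

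According to \eqref{eqn:ideals}, the pair $(\widehat{R}, T_i\widehat{R})$ is obtained from $(\widehat{R}', T'\widehat{R}')$ by passing to matrices. This does not affect the vanishing of $\mathcal{E}$. A second application of Lemma \ref{lemma:basechange} gives $\mathcal{E}(R_i, T_i) \neq 0$. Since $T_i^2 = T_i$, every right module homomorphism $T_i \to R_i$ takes values in $T_i$. So $O_l(T_i) \neq R_i$, and $R_i$ is not a maximal order.

The algebra $R_\ell$ is simple, so it is a maximal order. So is $R_0 = H$, by Corollary \ref{cor:coxeter} and Theorem \ref{thm:main3}(2). \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{subsect:proofmain}
We now allow any $c \in \CC \setminus \RR_{<0}$. Note that $\dim\nu = 1$ precisely when $\nu$ is empty, a row or a column.

{\it Case 1. $m > n$.} Here $\nu$ is always empty. The category $\cO$ is semisimple and all irreducibles have full support. They are Kostant positive by Corollary \ref{cor:coxeter}.

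{\it Case 2. $m = 1$.} Here $\mu$ is empty, $|\nu| = n$ and $L(\nu) = \Delta(\nu)$. The representation $\KZ(\Delta(\nu))$ has dimension $\dim \nu$ and factors through $S_n$. Since $W_c = \{1\}$, the group $\Br_c$ acts trivially on it. By Theorem \ref{thm:main3}(1), $L(\nu)$ is Kostant positive if and only if $\dim\nu = 1$. This case can also be deduced from \cite[Section 8]{BEG}.

{\it Case 3. $1 < m \leq n$.} Put $L := L(\mu + m\nu)$ and $i := |\nu|$. If $i = 0$, then $L$ has full support, and it is Kostant positive by Corollary \ref{cor:coxeter}. If $0 < i < \ell$, then $H/\Ann(L)$ is not a maximal order by Theorem \ref{thm:main2}(2), so $L$ is Kostant negative by Theorem \ref{thm:main3}(2). If $i = \ell$, then $\HC^{i+1} = 0$, and Proposition \ref{prop:generic} says that $L$ is Kostant positive if and only if $\dim\nu = 1$. \qed

\begin{thebibliography}{GGOR}

\bibitem[BEG]{BEG} Yu. Berest, P. Etingof, V. Ginzburg, \emph{Finite-dimensional representations of rational Cherednik algebras}, Int. Math. Res. Not. 2003, no. 19, 1053--1088.

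\bibitem[BE]{BE} R. Bezrukavnikov, P. Etingof, \emph{Parabolic induction and restriction functors for rational Cherednik algebras}, Selecta Math. 14 (2009), 397--425.

\bibitem[CM]{CM} S. Creedon, V. Mazorchuk, \emph{Kostant cuspidal permutations}, arXiv:2601.09824.

\bibitem[Do]{Do} S. Donkin, \emph{The $q$-Schur algebra}, London Math. Soc. Lecture Note Ser. 253, Cambridge Univ. Press, 1998.

\bibitem[EG]{EG} P. Etingof, V. Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002), 243--348.

\bibitem[EGL]{EGL} P. Etingof, E. Gorsky, I. Losev, \emph{Representations of rational Cherednik algebras with minimal support and torus knots}, Adv. Math. 277 (2015), 124--180.

\bibitem[GJ]{GJ} O. Gabber, A. Joseph, \emph{On the Bernstein--Gelfand--Gelfand resolution and the Duflo sum formula}, Compositio Math. 43 (1981), 107--131.

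\bibitem[Gi]{Gi} V. Ginzburg, \emph{On primitive ideals}, Selecta Math. 9 (2003), 379--407.

\bibitem[GGOR]{GGOR} V. Ginzburg, N. Guay, E. Opdam, R. Rouquier, \emph{On the category $\cO$ for rational Cherednik algebras}, Invent. Math. 154 (2003), 617--651.

\bibitem[Jo]{Jo} A. Joseph, \emph{Kostant's problem, Goldie rank and the Gelfand--Kirillov conjecture}, Invent. Math. 56 (1980), 191--213.

\bibitem[JS]{JS} A. Joseph, J. T. Stafford, \emph{Modules of $\mathfrak{k}$-finite vectors over semi-simple Lie algebras}, Proc. London Math. Soc. 49 (1984), 361--384.

\bibitem[L1]{L1} I. Losev, \emph{Completions of symplectic reflection algebras}, Selecta Math. 18 (2012), 179--251.

\bibitem[L2]{L2} I. Losev, \emph{Derived equivalences for rational Cherednik algebras}, Duke Math. J. 166 (2017), 27--73.

\bibitem[L3]{L3} I. Losev, \emph{Bernstein inequality and holonomic modules}, Adv. Math. 308 (2017), 941--963.

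\bibitem[L4]{L4} I. Losev, \emph{Proof of Varagnolo--Vasserot conjecture on cyclotomic categories $\cO$}, Selecta Math. 22 (2016), 631--668.

\bibitem[MR]{MR} J. C. McConnell, J. C. Robson, \emph{Noncommutative Noetherian rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

\bibitem[Ro]{Ro} R. Rouquier, \emph{$q$-Schur algebras and complex reflection groups}, Mosc. Math. J. 8 (2008), 119--158.

\bibitem[RSVV]{RSVV} R. Rouquier, P. Shan, M. Varagnolo, E. Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. 204 (2016), 671--786.

\bibitem[Si1]{Si1} J. Simental, \emph{Harish-Chandra bimodules over rational Cherednik algebras}, Adv. Math. 317 (2017), 299--349; arXiv:1409.5465.

\bibitem[Si2]{Si2} J. Simental, \emph{Harish-Chandra bimodules for type A rational Cherednik algebras}, arXiv:1907.05996.

\bibitem[Wi]{Wi} S. Wilcox, \emph{Supports of representations of the rational Cherednik algebra of type A}, Adv. Math. 314 (2017), 426--492.

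\end{thebibliography}

\end{document}
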